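# Optimal multiple stopping by exchange: a short proof of the Kobylanski–Quenez–Rouy-Mironescu theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobylanski, Quenez and Rouy-Mironescu showed that the optimal $d$-stopping problem has a solution when the reward family is uniformly continuous in expectation along monotone sequences of stopping times. We give a short direct proof. It rests on one identity: exchanging two strategies on an event preserves the sum of their expected rewards. No Snell envelope, supermartingale theory, penalization or regularity of value functions is used. The single stopping theorem and the recursive construction of an optimal strategy follow. We also show that a continuity statement used in the original proof is false in general.

## 1. The theorem

Let $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le T},P)$ satisfy the usual conditions. Relations between random variables hold almost surely. For a stopping time $S\le T$, let $\mathcal T_S$ be the set of stopping times $\theta$ with $S\le\theta\le T$.

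A *tuple* is an element $\tau=(\tau_1,\dots,\tau_d)$ of $\mathcal T_0^d$. Its *first time* is
$$m(\tau)=\tau_1\wedge\dots\wedge\tau_d .$$
We write $\tau[i\leftarrow\alpha]$ for $\tau$ with its $i$th coordinate replaced by $\alpha$.

A *reward* is a family of $[0,\infty]$-valued random variables $\psi(\tau)$ indexed by tuples. Put $J(\tau)=E[\psi(\tau)]$. The hypotheses are as follows.

**(L)** $\psi(\sigma)=\psi(\tau)$ on $\{\sigma=\tau\}$.

**(B)** $\sup_\tau J(\tau)<\infty$.

**(C)** If $\alpha_k\uparrow\alpha$ or $\alpha_k\downarrow\alpha$ in $\mathcal T_0$, then $D(\alpha_k,\alpha)\to0$, where $D$ is the pseudometric
$$D(\alpha,\beta)=\max_i\ \sup_{\tau\in\mathcal T_0^d}\big|J(\tau[i\leftarrow\alpha])-J(\tau[i\leftarrow\beta])\big| .$$

In [KQR], $\psi$ is called *$d$-admissible* if (L) holds and $\psi(\tau)$ is $\mathcal F_{\tau_1\vee\dots\vee\tau_d}$-measurable. Conditions (B) and (C) together are the conditions "URCE and ULCE" of that paper, where $\mathcal F_0$ is assumed trivial. We need neither the measurability condition nor the triviality of $\mathcal F_0$.

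The value at $S\in\mathcal T_0$ is
$$v(S)=\operatorname*{ess\,sup}_{\tau\in\mathcal T_S^d}E[\psi(\tau)\mid\mathcal F_S].$$
A tuple $\tau\in\mathcal T_S^d$ is *optimal for $v(S)$* if it attains this essential supremum. With $S$ fixed and (B) in force, define the *defect* of $\tau\in\mathcal T_S^d$ by
$$\delta(\tau)=V-J(\tau)\ge0,\qquad V=\sup_{\sigma\in\mathcal T_S^d}J(\sigma).$$

**Theorem 1 (existence).** *Assume (L), (B), (C), and let $d\ge1$ and $S\in\mathcal T_0$. Then $v(S)$ has an optimal tuple $\tau^*$. More precisely, given any $\tau^1,\tau^2,\ldots\in\mathcal T_S^d$ with $\sum_k\delta(\tau^k)<\infty$, one can choose $\tau^*$ so that*
$$m(\tau^*)=\limsup_k m(\tau^k).$$

Following [KQR], define the *new reward* $\phi$ and the *reduced problem* $u$ by
$$u^{(i)}(\theta)=\operatorname*{ess\,sup}_{\tau\in\mathcal T_\theta^d,\ \tau_i=\theta}E[\psi(\tau)\mid\mathcal F_\theta],\qquad \phi(\theta)=\max_i u^{(i)}(\theta),$$
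$$u(S)=\operatorname*{ess\,sup}_{\theta\in\mathcal T_S}E[\phi(\theta)\mid\mathcal F_S].$$
Clearly $\phi(\theta)\le v(\theta)$.

**Theorem 2 (reduction and construction).** *Under (L) alone:*

*(a) $v(S)=u(S)$ for every $S\in\mathcal T_0$.*

*Under (L), (B), (C):*

*(b) The optimal times for $u(S)$ are exactly the first times of the optimal tuples for $v(S)$. The smallest of them is*
$$\theta^*(S)=\operatorname{ess\,inf}\{\theta\in\mathcal T_S:\ v(\theta)=\phi(\theta)\}.$$

*(c) Let $\theta$ be optimal for $u(S)$. Each $u^{(i)}(\theta)$ is attained by some tuple $\xi^i$. For any such tuples, and any $\mathcal F_\theta$-measurable partition $(B_i)$ with $\phi(\theta)=u^{(i)}(\theta)$ on $B_i$, the tuple $\sum_i\xi^i\mathbf 1_{B_i}$ is optimal for $v(S)$.*

Theorem 1 contains the main existence theorem of [KQR], which is Theorem 3.2 there. Theorem 2 contains its reduction theorem (Theorem 3.1) and justifies its recursive construction. For $d=1$ and admissible $\psi$ we have $\phi=\psi$, so (b) is its single stopping theorem (Theorem 1.1). We do not treat the separate results on aggregation and on minimal tuples in Section 4 and Appendix B of that paper.

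## 2. Previous work and what is new

**One stopping time.** The classical theory uses the Snell envelope [EK]. For reward families, existence was proved in [KQR] under continuity in expectation, and by Kobylanski and Quenez [KQ] under upper semicontinuity in expectation. Both proofs use supermartingale families and Maingueneau's penalization [M]. Pennanen and Perkkiö [PP] avoid Snell envelopes for optional processes of class (D). They use Banach space duality, the Banach–Alaoglu theorem and an extreme point argument.

**Several stopping times.** The proof in [KQR] has five stages:

1. Develop the Snell envelope theory of reward families.
2. Solve the single stopping problem by penalization.
3. Prove right and left continuity in expectation of value functions.
4. Deduce, by induction on $d$, the same continuity for $\phi$.
5. Apply stage 2 to $\phi$, and conclude by the reduction theorem and a second induction.

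Li [L] adapts this scheme to nonlinear expectations. I know of no other route to the theorem for $d\ge2$.

**What is new.** The proof below replaces stages 1–4 by two elementary lemmas about the real-valued function $J$. It does not assume the case $d=1$. It also gives the $\limsup$ formula in Theorem 1.

Avoiding stage 4 has a further benefit. Section 6 gives a two-point example in which $\phi$ is not left-continuous in expectation, contrary to Theorem 2.2 and Proposition 3.4 of [KQR]. The present proof therefore also closes a gap in the published one.

**Borrowed ideas.** Taking a limit of near-maximizers with summable defects is a known way to prove the Hahn decomposition theorem [F, 231E]. Related existence results hold for supermodular functions on complete lattices [MR], and lattice methods are applied to stopping times in [CDL]. The decomposition by the coordinate that stops first, used in Lemma 3 and Theorem 2(a), is from [KQR].

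## 3. The exchange identity

We use the following textbook facts [KS, §1.2].

- For stopping times $\alpha,\beta$, the events $\{\alpha<\beta\}$ and $\{\alpha=\beta\}$ belong to $\mathcal F_{\alpha\wedge\beta}$.
- Pasting elements of $\mathcal T_\theta$ along a finite $\mathcal F_\theta$-measurable partition gives an element of $\mathcal T_\theta$.
- Monotone limits of stopping times are stopping times. If $\theta_k\downarrow\theta$, then $\mathcal F_\theta=\bigcap_k\mathcal F_{\theta_k}$.

In this section and the next, assume (L), (B), (C) and fix $S$.

Call a pair $(\sigma',\tau')$ an *exchange* of $(\sigma,\tau)$ if, at almost every $\omega$, it equals $(\sigma,\tau)$ or $(\tau,\sigma)$. We use this term both for tuples and for single stopping times. For tuples, (L) gives $\psi(\sigma')+\psi(\tau')=\psi(\sigma)+\psi(\tau)$, so
$$J(\sigma')+J(\tau')=J(\sigma)+J(\tau).\tag{1}$$
We record three simple facts.

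**(E1)** *If $\theta\in\mathcal T_S$, $\sigma,\tau\in\mathcal T_\theta^d$ and $A\in\mathcal F_\theta$, then*
$$\delta(\sigma\mathbf 1_A+\tau\mathbf 1_{A^c})\le\delta(\sigma)+\delta(\tau).$$

Indeed, by (1) the right side minus the left side equals $\delta(\tau\mathbf 1_A+\sigma\mathbf 1_{A^c})\ge0$.

**(E2)** *A tuple $\tau\in\mathcal T_S^d$ is optimal for $v(S)$ if and only if $\delta(\tau)=0$.*

Suppose $\delta(\tau)=0$, and let $\sigma\in\mathcal T_S^d$ and $A\in\mathcal F_S$. By (L), the inequality $J(\sigma\mathbf 1_A+\tau\mathbf 1_{A^c})\le J(\tau)$ says that $E[\psi(\sigma)\mathbf 1_A]\le E[\psi(\tau)\mathbf 1_A]$. Hence $\tau$ is optimal. For the converse, take expectations.

**(E3)** *Let $\sigma,\sigma'$ be tuples and let $\theta,\beta_1,\dots,\beta_d\in\mathcal T_0$. If $(\sigma_i',\beta_i)$ is an exchange of $(\sigma_i,\theta)$ for each $i$, then*
$$|J(\sigma')-J(\sigma)|\le\sum_i D(\beta_i,\theta).$$

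To see this, pass from $\sigma$ to $\sigma'$ one coordinate at a time. If $\tau$ is the tuple just before the $i$th change, then $\tau_i=\sigma_i$, and (1) gives
$$J(\tau[i\leftarrow\sigma_i'])-J(\tau)=J(\tau[i\leftarrow\theta])-J(\tau[i\leftarrow\beta_i]).$$

**The idea when $d=1$.** By (E1),
$$\delta(\tau^n\vee\dots\vee\tau^k)\le\sum_{j\ge n}\delta(\tau^j).$$
Let $k\to\infty$ and then $n\to\infty$. Both limits are monotone, so $\delta(\limsup_k\tau^k)=0$. This is already a complete proof for $d=1$. It uses only upper semicontinuity of $J$ along monotone sequences, so it also gives the existence statement of [KQ].

For $d\ge2$, the coordinatewise maximum and minimum of two tuples are in general not an exchange of them. We therefore exchange whole tuples, and take the same two limits of their first times.

## 4. Proof of Theorem 1

**Lemma 1 (the increasing limit).** *Let $\tau^1,\tau^2,\ldots\in\mathcal T_S^d$, let $\theta=\sup_k m(\tau^k)$, and let $\varepsilon>0$. There is a tuple $\rho$ with $m(\rho)=\theta$ and $\delta(\rho)\le\varepsilon+\sum_j\delta(\tau^j)$.*

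*Proof.* Put $\sigma^1=\tau^1$. For $k>1$, let $\sigma^k$ equal $\tau^k$ on $\{m(\tau^k)>m(\sigma^{k-1})\}$ and $\sigma^{k-1}$ elsewhere. Applying (E1) at the time $m(\tau^k)\wedge m(\sigma^{k-1})$ gives, inductively,
$$\delta(\sigma^k)\le\sum_{j\le k}\delta(\tau^j).$$
Also $\alpha_k:=m(\sigma^k)\uparrow\theta$.

The tuple $\sigma^k\vee\theta=(\sigma_i^k\vee\theta)_i$ has first time $\theta$. By (E3),
$$|J(\sigma^k\vee\theta)-J(\sigma^k)|\le\sum_i D(\sigma_i^k\wedge\theta,\theta).\tag{2}$$
It suffices to show that the right side tends to $0$ along a subsequence.

For fixed $k$, we have $\sigma_i^k\wedge\alpha_j\uparrow\sigma_i^k\wedge\theta$ as $j\to\infty$. By (C), we can choose $k_1<k_2<\cdots$ recursively so that the times $\gamma_i^n=\sigma_i^{k_n}\wedge\alpha_{k_{n+1}}$ satisfy
$$D(\sigma_i^{k_n}\wedge\theta,\ \gamma_i^n)\le1/n\qquad\text{for all }i.$$
Since $\alpha_{k_n}\le\gamma_i^n\le\alpha_{k_{n+1}}$, we have $\gamma_i^n\uparrow\theta$. Thus $D(\gamma_i^n,\theta)\to0$ by (C). By the triangle inequality, the right side of (2) tends to $0$ along $(k_n)$. ∎

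**Lemma 2 (the decreasing limit).** *Let $\rho^1,\rho^2,\ldots\in\mathcal T_S^d$ satisfy $\sum_k\delta(\rho^k)<\infty$ and $\theta_k:=m(\rho^k)\downarrow\theta$. Then $\inf\{\delta(\tau):m(\tau)=\theta\}=0$.*

*Proof.* Let $\ell_k$ be the least index $i$ with $\rho_i^k=\theta_k$. It is $\mathcal F_{\theta_k}$-measurable. Hence $\ell=\liminf_k\ell_k$ is measurable with respect to $\bigcap_k\mathcal F_{\theta_k}=\mathcal F_\theta$. There are only $d$ indices, so at each $\omega$ we have $\ell_k=\ell$ for infinitely many $k$.

Fix $n$ and put $\sigma^n=\rho^n$. For $k>n$, let $\sigma^k$ equal $\rho^k$ on the event $\{\ell_k=\ell\}\in\mathcal F_{\theta_k}$ and $\sigma^{k-1}$ elsewhere. Inductively $\sigma^k\in\mathcal T_{\theta_k}^d$, and (E1) gives
$$\delta(\sigma^k)\le\sum_{j\ge n}\delta(\rho^j).$$
At step $k$, the $\ell$th coordinate is lowered to $\theta_k$ if $\ell_k=\ell$ and is unchanged otherwise. Therefore $\sigma_\ell^k\downarrow\theta$.

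Since $\ell$ is $\mathcal F_\theta$-measurable,
$$\hat\sigma_i^k=\theta\,\mathbf 1_{\{\ell=i\}}+\sigma_i^k\,\mathbf 1_{\{\ell\ne i\}}\qquad\text{and}\qquad\beta_i^k=\sigma_i^k\,\mathbf 1_{\{\ell=i\}}+\theta\,\mathbf 1_{\{\ell\ne i\}}$$
are stopping times. We have $m(\hat\sigma^k)=\theta$, and $\beta_i^k\downarrow\theta$ as $k\to\infty$. By (E3) and (C), $J(\hat\sigma^k)-J(\sigma^k)\to0$. So the infimum in the statement is at most $\sum_{j\ge n}\delta(\rho^j)$. Let $n\to\infty$. ∎

**Lemma 3 (a prescribed first time).** *Let $\theta\in\mathcal T_0$. Every tuple $\tau$ with $m(\tau)=\theta$ satisfies*
$$E[\psi(\tau)\mid\mathcal F_\theta]\le\phi(\theta).\tag{3}$$
*This inequality needs only (L). If $d=1$, or if Theorem 1 holds for $d-1$, then some tuple $\xi$ with $m(\xi)=\theta$ gives equality.*

*Proof.* The events $\{\tau_i=\theta\}$ belong to $\mathcal F_\theta$ and cover $\Omega$. On the $i$th event, $\tau$ agrees with $\tau[i\leftarrow\theta]$, so $E[\psi(\tau)\mid\mathcal F_\theta]\le u^{(i)}(\theta)$ there. This proves (3).

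For $d\ge2$, freezing the $i$th argument of $\psi$ at $\theta$ gives a reward in $d-1$ arguments that still satisfies (L), (B), (C). Theorem 1 for this reward, started at $\theta$, gives a tuple $\xi^i$ attaining $u^{(i)}(\theta)$. For $d=1$, take $\xi^1=\theta$.

Choose an $\mathcal F_\theta$-measurable partition $(B_i)$ with $\phi(\theta)=u^{(i)}(\theta)$ on $B_i$. Then $\xi=\sum_i\xi^i\mathbf 1_{B_i}$ has first time $\theta$, and by (L) it gives equality in (3). ∎

**Proof of Theorem 1.** We use induction on $d$. Let $\sum_k\delta(\tau^k)<\infty$; such sequences exist by the definition of $V$. Put
$$\theta_n=\sup_{k\ge n}m(\tau^k),\qquad\text{so that}\qquad\theta_n\downarrow\theta:=\limsup_k m(\tau^k).$$
Lemma 1, applied to the tails of the sequence, gives tuples $\rho^n$ with $m(\rho^n)=\theta_n$ and $\delta(\rho^n)\to0$. Lemma 2, applied to a subsequence with summable defects, gives $\inf\{\delta(\tau):m(\tau)=\theta\}=0$. Taking expectations in Lemma 3 shows that its tuple $\xi$ attains this infimum. By (E2), $\xi$ is optimal for $v(S)$. ∎

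## 5. Proof of Theorem 2

We use one more standard fact [N, Proposition VI-1-1]. A nonempty family of random variables closed under pairwise maxima contains a sequence increasing to its essential supremum. The same holds for minima and the essential infimum.

**(a)** For $\tau\in\mathcal T_S^d$, inequality (3) gives
$$E[\psi(\tau)\mid\mathcal F_S]\le E[\phi(m(\tau))\mid\mathcal F_S]\le u(S).\tag{4}$$
Hence $v(S)\le u(S)$.

Conversely, fix $\theta\in\mathcal T_S$. The family $\{E[\psi(\tau)\mid\mathcal F_\theta]:\tau\in\mathcal T_\theta^d\}$ is closed under maxima: paste two tuples along the event where one conditional expectation exceeds the other. So it contains a sequence increasing to $v(\theta)$. Monotone convergence gives
$$E[\phi(\theta)\mid\mathcal F_S]\le E[v(\theta)\mid\mathcal F_S]\le v(S).$$
Hence $u(S)\le v(S)$.

**(c)** The proof of Lemma 3 shows that the $\xi^i$ exist. It also shows that $\xi=\sum_i\xi^i\mathbf 1_{B_i}$ has first time $\theta$ and satisfies $E[\psi(\xi)\mid\mathcal F_\theta]=\phi(\theta)$. Since $\theta$ is optimal for $u(S)$, we get $E[\psi(\xi)\mid\mathcal F_S]=u(S)=v(S)$.

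**(b)** Let $\mathcal O$ be the set of first times of optimal tuples for $v(S)$. It is nonempty by Theorem 1. By (4) and (a), each element of $\mathcal O$ is optimal for $u(S)$. The converse follows from (c).

If $\sigma$ and $\tau$ are optimal, then by (E1) and (E2) so is the tuple equal to $\sigma$ on $\{m(\sigma)<m(\tau)\}$ and to $\tau$ elsewhere. Thus $\mathcal O$ is closed under minima, and some sequence in $\mathcal O$ decreases to $\theta^\circ=\operatorname{ess\,inf}\mathcal O$. By the $\limsup$ formula in Theorem 1, $\theta^\circ=m(\tau^\circ)$ for an optimal tuple $\tau^\circ$. So $\theta^\circ$ is the smallest element of $\mathcal O$. It remains to prove that $\theta^\circ=\theta^*(S)$.

The tuple $\tau^\circ$ also maximizes $J$ on the smaller set $\mathcal T_{\theta^\circ}^d$. By (E2) at time $\theta^\circ$, and by (3),
$$v(\theta^\circ)=E[\psi(\tau^\circ)\mid\mathcal F_{\theta^\circ}]\le\phi(\theta^\circ)\le v(\theta^\circ).$$
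Hence $\theta^*(S)\le\theta^\circ$.

Now let $\theta\in\mathcal T_S$ satisfy $v(\theta)=\phi(\theta)$. The tuple $\xi$ of Lemma 3 then has first time $\theta$ and maximizes $J$ on $\mathcal T_\theta^d$. Exchange $\tau^\circ$ and $\xi$ on $\{\theta<\theta^\circ\}$. This gives tuples $\sigma'$ and $\tau'$ with first times $\theta\wedge\theta^\circ$ and $\theta\vee\theta^\circ$ respectively.

Since $\tau'\in\mathcal T_\theta^d$, we have $J(\tau')\le J(\xi)$. By (1), $J(\sigma')\ge J(\tau^\circ)=V$. Hence $\theta\wedge\theta^\circ\in\mathcal O$, which forces $\theta^\circ\le\theta$. Therefore $\theta^\circ\le\theta^*(S)$. ∎

## 6. The new reward need not be left-continuous in expectation

Theorem 2.2 and Proposition 3.4 of [KQR] assert, for $d$-admissible rewards satisfying (B) and (C), that $E[\phi(\theta_n)]\to E[\phi(\theta)]$ whenever $\theta_n\uparrow\theta$. The proofs reduce this to the same property for each $u^{(i)}$. However, left continuity in expectation is not preserved by maxima, and the assertion can fail.

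Take $d=2$ and $T=2$. Let $\Omega$ have two points and carry a fair sign $Z\in\{-1,1\}$. Let $\mathcal F_t$ be trivial for $t<1$ and equal to $\sigma(Z)$ for $t\ge1$. The usual conditions hold. Define
$$\psi(\tau_1,\tau_2)=1+Z\big((\tau_2-1)^+-(\tau_1-1)^+\big).$$
This reward takes values in $[0,2]$ and satisfies (L). It is $2$-admissible, because it involves $Z$ only when $\tau_1\vee\tau_2>1$. Condition (C) holds because $D(\alpha,\beta)\le E|\alpha-\beta|$.

For every $\alpha\in\mathcal T_0$ we have $Z(\alpha-1)^+\le\mathbf 1_{\{Z=1\}}$, with equality for the stopping time $\alpha=1+\mathbf 1_{\{Z=1\}}$. The same holds with $-Z$ in place of $Z$. Hence, for deterministic $t\le1$,
$$u^{(1)}(t)=1+P(Z=1\mid\mathcal F_t),\qquad u^{(2)}(t)=1+P(Z=-1\mid\mathcal F_t).$$
It follows that $\phi(t)=3/2$ for $t<1$, while $\phi(1)=2$.

So the single stopping theorem of [KQR], which requires left continuity in expectation, does not apply to this $\phi$. The existence theorem and the recursive construction of that paper are nevertheless correct, by Theorems 1 and 2.

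## References

[CDL] R. Carmona, F. Delarue and D. Lacker, *Mean field games of timing and models for bank runs*, arXiv:1606.03709.

[EK] N. El Karoui, *Les aspects probabilistes du contrôle stochastique*, École d'été de Probabilités de Saint-Flour IX–1979, Lecture Notes in Math. 876, Springer, 1981, 73–238.

[F] D. H. Fremlin, *Measure Theory*, Vol. 2, Torres Fremlin, 2001.

[KS] I. Karatzas and S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.

[KQ] M. Kobylanski and M.-C. Quenez, *Optimal stopping time problem in a general framework*, Electron. J. Probab. 17 (2012), no. 72; arXiv:1009.3862.

[KQR] M. Kobylanski, M.-C. Quenez and E. Rouy-Mironescu, *Optimal multiple stopping time problem*, Ann. Appl. Probab. 21 (2011), 1365–1399; arXiv:0910.2788.

[L] H. Li, *Optimal multiple stopping problem under nonlinear expectation*, arXiv:1908.07174.

[M] M. A. Maingueneau, *Temps d'arrêt optimaux et théorie générale*, Séminaire de Probabilités XII, Lecture Notes in Math. 649, Springer, 1978, 457–467.

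[MR] P. Milgrom and J. Roberts, *Rationalizability, learning, and equilibrium in games with strategic complementarities*, Econometrica 58 (1990), 1255–1277.

[N] J. Neveu, *Discrete-Parameter Martingales*, North-Holland, 1975.

[PP] T. Pennanen and A.-P. Perkkiö, *Optimal stopping without Snell envelopes*, arXiv:1812.04112.
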